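\documentclass{amsart}
\title{Representing integrals by filters, one point at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\av}{av}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
Bottazzi and Eskew proved that the integral of any $\sigma$-finite measure is the standard part of a weighted filter integral, and that there is a smallest fine filter with this property. We give a short proof of their theorem and of its finitely additive version. The finite samples are built by adding one point at a time, and the estimate that controls them is the expansion of a square. As an application, we recover their geometric measure on the space of eventually zero sequences.
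\end{abstract}

\maketitle

Can all the integrals of a measure be computed at once by averaging over finite sets? In nonstandard analysis, positive answers go back to Bernstein and Wattenberg \cite{BW} and to Henson \cite{Henson}. Henson represented every finitely additive probability that vanishes on finite sets by a hyperfinite counting measure, and in the countably additive case he captured the integrals of all integrable functions. Bottazzi and Eskew \cite{BE} obtained a canonical representation, valid for all $\sigma$-finite measures, in which a definable filter takes the place of the hyperfinite set.

The difficulty is to find one finite set, containing some prescribed points, on which several given functions have nearly the right averages. The proof in \cite{BE} follows Benci, Bottazzi, and Di Nasso \cite{BBD}. It replaces the functions by step functions, forms the Boolean combinations of their level sets, approximates the measures of these cells by fractions with a common denominator, and takes the corresponding number of points from each cell. Each stage contributes an error to be estimated. Approximations of this kind are also studied in \cite{CMU}. Another natural route is to sample at random and quote the law of large numbers. This requires product measures and a limit theorem. It also requires an argument that the sample can be taken without repetitions, since the diagonal of a product need not be null: for the countable--cocountable measure it has outer measure one.

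Our proof uses neither cells nor random samples. We regard the given functions as one vector-valued function with integral zero. Whatever the sum of its values on the points chosen so far, there is an unused point whose value has inner product less than $1$ with that sum. If the function is bounded and we keep adding such points, the sum grows at most like the square root of their number, so the average tends to zero. Of the integral, this uses only linearity, monotonicity, and the fact that finite sets are null.

This way of steering an average is well known in other subjects. It is the mechanism of Blackwell's approachability theorem \cite{Blackwell}, and it is closely related to Jones's greedy version of Maurey's sampling argument \cite{Jones} and to Welling's herding algorithm (see \cite{CWS}). The statement we obtain from it, Lemma \ref{sample}, is essentially a standard form of Henson's theorem. Our contribution is to observe that the steering argument can start from any finite set and never needs to repeat a point, so that it proves the representation theorems directly. As in \cite{BE}, the finitely additive theorem needs no form of the Axiom of Choice, while the $\sigma$-finite theorem relies on the countable choice implicit in Lebesgue's theory.

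In \S\ref{prelim}, we recall the definitions. In \S\ref{reps}, we prove the representation theorems \cite[Theorems 7 and 9]{BE}. In \S\ref{geom}, we apply the same lemma to the geometric measure of \cite[Theorem 15]{BE}. No result of \cite{BE} is assumed.

\section{Basic definitions}
\label{prelim}

\subsection{Filter integrals}

Let $[X]^{<\omega}$ be the set of finite subsets of $X$. All filters are proper. A filter $F$ over $[X]^{<\omega}$ is \emph{fine} if it contains $\{z : x \in z\}$ for each $x \in X$. For $S : [X]^{<\omega} \to \R$, we write $[S]_F$ for the class of $S$ modulo agreement on a set in $F$. These classes form a ring containing $\R$, partially ordered by putting $[S]_F < [T]_F$ when $S<T$ on a set in $F$.

For $f : X \to \R^n$ and finite $z \subseteq X$, let
$$\av_z f = \frac{1}{|z|}\sum_{x \in z} f(x), \qquad \av_\emptyset f = 0.$$
The \emph{filter integral} of $f : X \to \R$, and its \emph{weighted} version for a partition $\vec P = \la P_i : i<\alpha \ra$ of $X$, are
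$$\int f \, dF = [z \mapsto \av_z f]_F, \qquad \int f \, d(F,\vec P) = \Big[ z \mapsto \sum_{i<\alpha} \av_{z \cap P_i} f \Big]_F.$$
We allow a piece of a partition to be empty.

\subsection{Standard parts}

A class $u = [S]_F$ has \emph{standard part} $\st u = r \in \R$ if $\sup\{q \in \Q : q<u\} = r = \inf\{q \in \Q : u<q\}$. This says that $p<u<q$ for all rationals $p<r<q$, or equivalently that
\begin{equation}\label{limit}
\{ z : |S(z) - r| < \e \} \in F \quad \text{for every } \e>0.
\end{equation}
The standard parts of the two integrals above are written $\sqint f \, dF$ and $\sqint f \, d(F,\vec P)$.

\begin{lemma}\label{filter}
For $j \in J$, let $S_j : [X]^{<\omega} \to \R$ and $r_j \in \R$. Suppose that for all finite $J_0 \subseteq J$, finite $a \subseteq X$, and $\e>0$, there is a finite $z \supseteq a$ with $|S_j(z) - r_j|<\e$ for all $j \in J_0$. Then there is a smallest fine filter $F$ such that $\st [S_j]_F = r_j$ for all $j \in J$, and it is definable from $\la (S_j,r_j) : j \in J \ra$.
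\end{lemma}

\begin{proof}
By \eqref{limit}, a filter is fine and gives these standard parts exactly when it contains all the sets $\{z : x \in z\}$ and $\{z : |S_j(z) - r_j|<\e\}$. By hypothesis, these sets have the finite intersection property. Let $F$ be the filter they generate.
\end{proof}

\section{Representing classical integrals}
\label{reps}

If $\mu$ is a probability measure that is only finitely additive, we call a bounded function \emph{integrable} when its upper and lower integrals, computed with simple functions, agree. These functions form a vector space containing the bounded measurable functions, and the integral is linear and monotone on it. Functions into $\R^n$ are integrated coordinatewise, and $\|\cdot\|$ is the Euclidean norm. A \emph{point mass} is a point $x$ with $\mu(\{x\})>0$. As is implicit in \cite{BE}, singletons are taken to be measurable (but see Remark \ref{singletons}).

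\begin{lemma}\label{sample}
Suppose $\mu$ is a finitely additive probability measure on $X$ that vanishes on singletons, and $f : X \to \R^n$ is bounded and integrable. For every finite $a \subseteq X$ and every $\e>0$, there is a nonempty finite $z$ with $a \subseteq z \subseteq X$ and
$$\Big\| \av_z f - \int f \, d\mu \Big\| < \e.$$
If $\mu$ is countably additive on a $\sigma$-algebra, this holds for every integrable $f$.
\end{lemma}

\begin{proof}
Subtracting a constant, we may assume $\int f \, d\mu = 0$. Let $\|f\| \leq M$, and put $s(z) = \sum_{x \in z} f(x)$. For each finite $z$, the function $x \mapsto s(z) \cdot f(x)$ has integral $0$, so it cannot be $\geq 1$ everywhere outside the null set $z$. Thus there is $x \notin z$ with $s(z) \cdot f(x) < 1$, and then
$$\|s(z \cup \{x\})\|^2 = \|s(z)\|^2 + 2\, s(z) \cdot f(x) + \|f(x)\|^2 \leq \|s(z)\|^2 + 2 + M^2.$$
Starting from $a$ and adding $k$ points in this way, we reach a set $z$ with
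$$\|\av_z f\|^2 \leq \frac{\|s(a)\|^2 + k(2+M^2)}{k^2}.$$
This is less than $\e^2$ for large $k$.

For the last assertion, let $E = \{x : \|f(x)\| \leq M\}$. By dominated convergence, for large $M$ we have $a \subseteq E$, $\mu(E)>0$, and $\|\mu(E)^{-1}\int_E f \, d\mu - \int f \, d\mu\| < \e/2$. Apply the bounded case on $E$, with the measure $\mu/\mu(E)$ and the error $\e/2$.
\end{proof}

\begin{theorem}[Bottazzi--Eskew]\label{finadd}
Let $\mu$ be a finitely additive probability measure on an algebra of subsets of $X$, vanishing on singletons. Among the fine filters $F$ over $[X]^{<\omega}$ such that
$$\sqint f \, dF = \int f \, d\mu$$
for all bounded measurable $f : X \to \R$, there is a smallest one, and it is definable from $\mu$.
\end{theorem}

\begin{proof}
Given finitely many such functions $f_1,\dots,f_n$, apply Lemma \ref{sample} to $(f_1,\dots,f_n)$. This is the hypothesis of Lemma \ref{filter} for $S_f(z) = \av_z f$ and $r_f = \int f \, d\mu$.
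\end{proof}

\begin{theorem}[Bottazzi--Eskew]\label{main}
Let $\mu$ be a countably additive, $\sigma$-finite measure on a $\sigma$-algebra of subsets of $X$. There are a partition $\vec P = \la P_i : i<\alpha \ra$ of $X$, with $\alpha \leq \omega$, and a function $w : X \to \R$, constant on each $P_i$, with the following property. Among the fine filters $F$ over $[X]^{<\omega}$ such that
$$\sqint fw \, d(F,\vec P) = \int f \, d\mu$$
for all integrable $f : X \to \R$, there is a smallest one, and it is definable from $\mu$ and $\vec P$. If $\mu(X)<\infty$, we can arrange that $P_0$ has no point masses and all other pieces are singletons.
\end{theorem}

\begin{proof}
By $\sigma$-finiteness, the set $D$ of point masses is countable. Split $D$ into singletons and $X \setminus D$ into countably many sets of finite measure, keeping $X \setminus D$ whole as $P_0$ if $\mu(X)<\infty$. Let $w = \mu(P_i)$ on $P_i$. Then $\int fw \, d(F,\vec P) = [S_f]_F$, where
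$$S_f(z) = \sum_{i<\alpha} \mu(P_i) \av_{z \cap P_i} f.$$
By Lemma \ref{filter}, it suffices, given an integrable $f : X \to \R^n$, a finite $a \subseteq X$, and $\e>0$, to find a finite $z \supseteq a$ with $\|S_f(z) - \int f \, d\mu\| < \e$.

Choose a positive integer $N \leq \alpha$ such that $a \subseteq \bigcup_{i<N} P_i$ and $\sum_{i<N} \int_{P_i} f \, d\mu$ is within $\e/2$ of $\int f \, d\mu$. For each $i<N$, there is a finite $z_i$ with $a \cap P_i \subseteq z_i \subseteq P_i$ and
$$\Big\| \mu(P_i) \av_{z_i} f - \int_{P_i} f \, d\mu \Big\| < \frac{\e}{2N}.$$
Indeed, take $z_i = P_i$ if $P_i$ consists of a point mass, take $z_i = a \cap P_i$ if $P_i$ is null, and otherwise apply Lemma \ref{sample} to $\mu/\mu(P_i)$ on $P_i$. Summing over $i<N$ shows that $z = \bigcup_{i<N} z_i$ is as required.
\end{proof}

\begin{remark}\label{singletons}
A $\sigma$-finite measure $\mu$ can always be extended so that singletons are measurable. Each point $x$ lies in a measurable set $H_x$ of least measure, and minimality gives $\mu(A \cap H_x) = \mu(H_x)\chi_A(x)$ for measurable $A$. Take a maximal family of points $x_i$ such that the sets $H_{x_i}$ have positive measure and pairwise null intersections. It is countable. Put $H = \bigcup_i H_{x_i}$ and $\nu(A) = \mu(A \setminus H)$, so that $\mu = \nu + \sum_i \mu(H_{x_i})\delta_{x_i}$. Every $x$ lies in a $\nu$-null set, namely $H$ if $x \in H$, and $H_x$ otherwise, by maximality. Replacing $\nu$ by its completion therefore gives the extension. If we run the above proof with this extension and its point masses, and apply Lemma \ref{filter} only to the $\mu$-integrable functions, we get a smallest filter for $\mu$ itself.
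\end{remark}

\section{An application to geometry}
\label{geom}

Let $\R^{<\omega} = \bigcup_d \R^d$ be the space of eventually zero real sequences. A set $A \subseteq \R^{<\omega}$ is \emph{middling} if the $d$-dimensional Lebesgue measure of $A \cap \R^d$ is finite for all large $d$ and positive for infinitely many $d$. For classes $u$ and $v>0$, write $u \ll v$ if $-v<ku<v$ for all integers $k$. We call $u$ \emph{infinitesimal} if $u \ll 1$, and write $u \approx v$ if $uv^{-1}-1$ is infinitesimal.

We use the following facts about the normalized Hausdorff measures $\mathcal H^d$, for integers $d \geq 1$ \cite[Chapters 2 and 3]{EG}. Countable sets are $\mathcal H^d$-null, $\mathcal H^d$ is Lebesgue measure on $\R^d$, and $\mathcal H^d(A)<\infty$ implies $\mathcal H^e(A) = 0$ for $e>d$. By the area formula, an injective $C^1$ image of a Lebesgue measurable subset of $\R^d$ is $\mathcal H^d$-measurable, and its measure is its classical $d$-dimensional volume. Thus item (2) below covers the measurable fragments of piecewise smooth surfaces considered in \cite{BE}.

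The induction on dimension in the next proof comes from \cite{BE}, and an earlier nonstandard treatment of Hausdorff measures is in \cite{Wattenberg}. We put all the requirements in one form, so that a single induction suffices.

\begin{theorem}[Bottazzi--Eskew]
There is a fine filter $\Gamma$ over $[\R^{<\omega}]^{<\omega}$ such that, with $m(A) = \int \chi_A \, d\Gamma$ and $\e_n = m([0,1]^n)$:
\begin{enumerate}
\item each $\e_n$ is a positive infinitesimal, and $\e_n \ll \e_{n+1}$;
\item $m(A) - \mathcal H^n(A)\e_n \ll \e_n$ whenever $A$ is an $\mathcal H^n$-measurable subset of some $\R^K$ and $\mathcal H^n(A)<\infty$;
\item $m(C) \ll \e_1$ whenever $C$ is countable;
\item $m(B+\vec x) \approx m(B)$ whenever $B$ is a middling Borel set and $\vec x \in \R^{<\omega}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider all triples $(A,B,r)$ of the three forms
$$(A,[0,1]^n,\mathcal H^n(A)), \qquad (C,[0,1],0), \qquad (B+\vec x,B,1),$$
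with data as in (2), (3), and (4) respectively, and $n \geq 1$. We seek a fine filter for which, for each triple, the class of $z \mapsto |z \cap A|/|z \cap B|$ has standard part $r$. (The quotient is read as $0$ if $z \cap B = \emptyset$.) This means that $m(A) - r\,m(B) \ll m(B)$, so it gives (2)--(4). The case $n = 0$ of (2), where $\mathcal H^0$ is counting measure, follows from fineness, as does $0<\e_n<1$. Item (1) then follows from (2), since $\mathcal H^{n+1}([0,1]^n) = 0$.

To apply Lemma \ref{filter}, fix finitely many triples, a finite set $a$, and $\e>0$. Choose $K \geq 1$ so that $\R^K$ contains the sets in the triples of the first form and the vectors $\vec x$ in those of the third, and so that each of our middling sets has finite measure in $\R^d$ for all $d \geq K$. Choose $N \geq K$ so that each of them has positive measure in $\R^d$ for some $d \in [K,N]$. For $1 \leq d \leq N$, put
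$$\nu_d(Y) = \mathcal H^d\big(Y \cap \R^{\max(d,K)}\big).$$
The \emph{level} of $(A,B,r)$ is the largest $d \leq N$ with $\nu_d(B)>0$. For the three forms, it is $n$, $1$, and at least $K$, respectively. If the level is $d$, then $A$ and $B$ are $\nu_d$-measurable, and
$$0<\nu_d(B)<\infty, \qquad \nu_d(A) = r\nu_d(B), \qquad \nu_e(A \cup B) = 0 \text{ for } d<e\leq N.$$
For the third form, this uses the invariance of $\nu_K,\dots,\nu_N$ under translation by $\vec x$.

We build finite sets $a = z_0 \subseteq \dots \subseteq z_N$. If no triple has level $d$, let $z_d = z_{d-1}$. Otherwise, let $U$ and $V$ be the unions of the sets $A \cup B$ over the triples of level $d$ and of level less than $d$, respectively. The set $E = (U \setminus V) \cup z_{d-1}$ differs from $U$ by a $\nu_d$-null set, so $0<\nu_d(E)<\infty$. Apply Lemma \ref{sample} to $\nu_d/\nu_d(E)$ on $E$ and the characteristic functions of the sets in the triples of level $d$. With a small enough error, it gives $z_{d-1} \subseteq z_d \subseteq E$ such that
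$$\left| \frac{|z_d \cap A|}{|z_d \cap B|} - r \right| < \e$$
for all these triples. The new points lie outside $V$, so the quotients for lower levels are unchanged. Hence $z_N$ satisfies the inequality for all the given triples.
\end{proof}

\end{document}
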